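\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\renewcommand{\thesection}{\Roman{section}}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Gaps of almost full density in periodic quantum waveguides with Dirichlet, Neumann or combined boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small We study the Laplacian in periodic planar domains. For every $\eps>0$ we exhibit a smooth simply connected periodic waveguide, and a smooth doubly periodic domain, whose spectrum occupies at most a fraction $\eps$ of every interval $[\Lambda,2\Lambda]$ with $\Lambda$ large. The boundary conditions may be Dirichlet, Neumann or combined. In particular, the Bethe--Sommerfeld property fails for quantum waveguides. If corners are allowed, the number of gaps can reach the order of the Weyl bound. A single Neumann window of generic length in such a waveguide creates infinitely many bound states. Finally, every smooth periodic waveguide is a limit, in the sense of band functions, of waveguides whose spectral density tends to zero.}
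\end{quote}

\section{Introduction}

The spectrum of a quantum waveguide can be controlled by its shape and by its boundary conditions \cite{EK}. A Neumann window in a Dirichlet strip produces bound states \cite{ESTV}, and Dittrich and K\v{r}\'{\i}\v{z} \cite{DK} showed how their existence depends on the way in which the two conditions are combined. When a perturbation is repeated periodically, the corresponding question concerns gaps between the spectral bands. Gaps have been opened by curvature \cite{Y}, by small windows \cite{BP} and by resonators \cite{CK,Kh}. These methods describe a bounded range of energies and give finitely many gaps for each particular domain.

Much less is known at high energies. The Bethe--Sommerfeld conjecture says that a periodic operator in two or more dimensions has only finitely many gaps. It is a theorem for Schr\"odinger operators in the whole space with smooth electric and magnetic potentials \cite{Sk,DT,P,PS}, and the same behaviour has been expected when the periodicity is geometric \cite{Post}. For waveguides, Borisov proved it for a class of bounded perturbations of small period in a straight strip \cite{B1}. He also excluded gaps in the lower part of the spectrum for frequently alternating Dirichlet and Neumann conditions \cite{B2}. In the opposite direction, Nazarov and Taskinen \cite{NT} found infinitely many gaps in elastic waveguides whose links shrink at infinity, and which are therefore not periodic. Ammari, Gao and Qiu \cite{AGQ} recently constructed periodic divergence-form operators with measurable coefficients and infinitely many gaps, inserting a finer microstructure for each new gap. To our knowledge the question has remained open for the Laplacian in a smooth periodic domain.

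In this paper we show that the conjecture fails for such domains, and that the gaps can even cover almost all of the high-energy axis. Our systems are built from the \emph{passage} $P_a\subset(-5,5)^2$ drawn in Fig.~1. It consists of a half-ellipse $E$ and two corridors. One corridor enters the base of $E$ through a window between the foci, the other through a window outside the foci. The windows have size of order $a$. A small pocket removes the remaining corner of $E$, and for $|x|>4$ the passage coincides with the strip $-2<y<-1$. We have two models in mind.
\begin{itemize}
\item[A)] The chain of translates of $P_a$ by $(10n,0)$, $n\in\mathbb{Z}$. This is a simply connected periodic waveguide with $C^\infty$ boundary.
\item[B)] A square lattice of rooms in which any two neighbours are joined smoothly by a copy of $P_a$. This is the plane with a doubly periodic array of $C^\infty$ obstacles removed.
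\end{itemize}
For both models, and with an absolute constant $C$, we prove that the Hamiltonian satisfies
\[
\bigl|\sigma(H)\cap[\Lambda,2\Lambda]\bigr|\le Ca^{1/4}\Lambda\qquad\text{for all }\Lambda\ge a^{-2},
\]
where $|\cdot|$ is the Lebesgue measure. The domain is fixed here and $\Lambda$ is arbitrarily large, so the windows are arbitrarily many wavelengths wide. Their smallness alone therefore does not decouple the cells.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.05]
\filldraw[fill=gray!15,thick]
(-5,-1) -- (-1.4,-1) to[out=0,in=-90] (-0.08,-0.13) to[out=90,in=0] (-0.2,0)
-- (-2.1,0) to[out=180,in=0] (-2.35,-0.3) to[out=180,in=-90] (-2.5,0)
arc[start angle=180,end angle=0,x radius=2.5,y radius=2.3]
to[out=-90,in=180] (3.7,-1) -- (5,-1) -- (5,-2) -- (2.7,-2)
to[out=180,in=-90] (1.7,-1.2) to[out=90,in=-90] (2.28,-0.15) to[out=90,in=0] (2.1,0)
-- (0.2,0) to[out=180,in=90] (0.08,-0.13) to[out=-90,in=90] (0.7,-1.2)
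to[out=-90,in=0] (-0.3,-2) -- (-5,-2) -- cycle;
\draw[gray!15,line width=2pt] (-5,-1.02) -- (-5,-1.98) (5,-1.02) -- (5,-1.98);
\fill[gray!55] (1.325,0.015) arc[start angle=0,end angle=180,x radius=1.325,y radius=0.869]
-- (-1.078,0.015) arc[start angle=180,end angle=0,x radius=1.078,y radius=0.403] -- cycle;
\fill (-1,0) circle (1.6pt);
\fill (1,0) circle (1.6pt);
\node at (0,1.55) {$E$};
\end{tikzpicture}
\caption{The passage $P_a$. The dots are the foci, and the dark region is the middle zone of the chamber $E$.}
\end{figure}

The geometric idea comes from the unilluminable room of Penrose \cite{Pen}, also known as the Livshits billiard; see \cite{R} for chains of such rooms and \cite{FK} for a use in inverse spectral theory. A ray which leaves the base between the foci always returns between the foci. Hence only the ray running along the base connects the two windows. This classical fact does not yet give gaps. The mean distance between bands is of order one, and a single well transmitted mode, out of about $a\sqrt\Lambda$, could be enough to close them. The main work is to bound the diffraction along the base without any loss in $\Lambda$, not even a logarithmic one.

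In Section II we define the Hamiltonian and a class of domains containing both models. In Section III we prove the estimate above and count the gaps. Section IV deals with the bound states due to a Neumann window. In Section V we start from an arbitrary periodic waveguide, for instance a straight strip with combined boundary conditions. Some technical estimates are collected in the Appendices.

\section{The Hamiltonian}

Let $\Gamma\subset\mathbb{R}^2$ be a lattice of rank one or two. By a \emph{periodic domain} we mean a connected $\Gamma$-invariant open set $\Omega$ with Lipschitz boundary such that $\overline\Omega/\Gamma$ is compact. Let $\mathcal{D}\subset\partial\Omega$ be a $\Gamma$-invariant, locally finite union of arcs, possibly empty. The Hamiltonian $H$ is the self-adjoint operator in $L^2(\Omega)$ associated with the form
\[
\int_\Omega|\nabla u|^2\,dx\,dy,\qquad u\in Q=\{u\in H^1(\Omega)\,|\,u\upharpoonright\mathcal{D}=0\}.
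\]
It is the Laplacian with the Dirichlet condition on $\mathcal{D}$ and the Neumann condition elsewhere. Its domain need not be contained in $H^2(\Omega)$ \cite{DK}, so we work with weak solutions only.

By Floquet theory \cite{Ku}, $\sigma(H)$ is the union of the ranges of the continuous band functions $\lambda_1(\theta)\le\lambda_2(\theta)\le\dots$. Thus $\lambda\in\sigma(H)$ if and only if the boundary value problem for $-\Delta u=\lambda u$ has a nonzero \emph{Bloch solution}, that is, a weak solution with $u(\cdot+\gamma)=e^{\ii\theta\cdot\gamma}u$ for some real $\theta$ and all $\gamma\in\Gamma$. We denote by $H_{\rm per}$ the fibre $\theta=0$. It acts on $\Omega/\Gamma$ and has compact resolvent. We put
\[
\dens(H)=\limsup_{\Lambda\to\infty}\Lambda^{-1}\bigl|\sigma(H)\cap[0,\Lambda]\bigr| .
\]
Since $\sigma(H)$ is unbounded, $\dens(H)<1$ implies that there are infinitely many gaps.

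We use the elliptic coordinates $x+\ii y=\cosh(s+\ii t)$. The \emph{chamber} is the half-ellipse
\[
E=\{0<s<\pi/2,\ 0<t<\pi\}
\]
with foci $(\pm1,0)$. For an \emph{aperture} $0<a\le1/8$ its \emph{windows} are the sets
\[
\{s=0,\ |t-\pi/2|\le a\}\qquad\text{and}\qquad\{t\in\{0,\pi\},\ \pi/2-a\le s\le\pi/2\}.
\]
The rest of $\partial E$ consists of three \emph{walls}: the arc $s=\pi/2$, the inner wall in $s=0$, and the outer wall in $t\in\{0,\pi\}$. The \emph{middle zone} is the part of $E$ where $\pi/8\le s\le\pi/4$.

We say that $\Omega$ is \emph{divided by $N$ chambers} of size $\varrho$ and aperture $a$ if it contains a $\Gamma$-invariant family of disjoint congruent copies of $\varrho E$, $N$ per period, such that
\begin{itemize}
\item[(i)] their walls lie in $\partial\Omega$, and each wall is either entirely Dirichlet or entirely Neumann;
\item[(ii)] after the removal of all middle zones, every component of $\Omega$ is bounded.
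\end{itemize}
We call these components \emph{rooms}. Nothing else is assumed about $\Omega$ or $\mathcal{D}$. In particular, the boundary condition may change at the foci, and it is arbitrary outside the chambers. Models A and B have $\varrho=1$, with $N=1$ and $N=2$ respectively. We always consider them with boundary conditions satisfying (i).

\section{Spectral gaps}

\begin{thm}\label{main}
There is an absolute constant $C$ with the following property. If $\Omega$ is divided by $N$ chambers of size $\varrho$ and aperture $a$, then
\[
\bigl|\sigma(H)\cap[\Lambda,2\Lambda]\bigr|\le CNa^{1/4}\Lambda\qquad\text{for all }\Lambda\ge(a\varrho)^{-2}.
\]
In particular, $\dens(H)\le CNa^{1/4}$.
\end{thm}

The proof takes the next four subsections. We introduce a seminorm which measures the grazing part of a wave in the windows. We show that for most energies it controls the flux through a chamber, and that the resolvent of $H_{\rm per}$ is small in this seminorm. Green's formula then excludes Bloch solutions.

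By scaling we assume $\varrho=1$. Throughout the proof and in the Appendices,
\[
k=\sqrt\Lambda\ge1/a,\qquad\lambda\in[k^2,2k^2],
\]
and $C$, $c$ denote positive absolute constants. We write $(u,v)$ for the integral of $uv$ in the variables $s,t$, \emph{without} complex conjugation. If $F$ is a linear functional on the form domain of a Laplacian $H'$, then $(H'-\lambda)^{-1}F$ denotes the element $v$ of that domain which satisfies $\int(\nabla v\cdot\nabla h-\lambda vh)\,dx\,dy=F(h)$ for all $h$ in it.

\subsection{Separation of variables}

The elliptic coordinates are conformal. They preserve the Dirichlet integral, and
\[
dx\,dy=\bigl(V_1(s)+V_2(t)\bigr)\,ds\,dt,\qquad V_1(s)=\sinh^2s,\quad V_2(t)=\sin^2t .
\]
By a \emph{wave} we mean a function $u\in H^1(E)$ which vanishes on the Dirichlet walls and satisfies $\int_E(\nabla u\cdot\nabla h-\lambda uh)\,dx\,dy=0$ for every $h\in H^1(E)$ vanishing on the Dirichlet walls and in the windows. A Bloch solution is a wave in every chamber.

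Put $I=(0,\pi/2)$ and $J=(\pi/4,\pi/2)$. A function on $E$ is determined by its even and odd parts
\[
u^\pm(s,t)=2^{-1/2}\bigl(u(s,t)\pm u(s,\pi-t)\bigr),\qquad(s,t)\in I\times I,
\]
and the definition of a wave splits accordingly. Until Subsection III.4 we fix one parity and work on $I\times I$.

Consider in $L^2(I)$ the operators
\[
A_j=-\frac1k\Bigl(\frac{d^2}{ds^2}+\lambda V_j\Bigr),\qquad j=1,2.
\]
The operator $A_1$ has the condition of the inner wall at $0$ and that of the arc at $\pi/2$. The operator $A_2$ has the condition of the outer wall at $0$, and at $\pi/2$ the Neumann or Dirichlet condition for the even or odd parity. Let $\cA=A_1\otimes1+1\otimes A_2$. Let $H_E$ be the Laplacian in the quarter-ellipse with the same four conditions, that is, with the windows closed. Then $\cA$ is invertible if and only if $\lambda\notin\sigma(H_E)$.

Fix a smooth real function $\chi_0$ equal to $1$ on $[0,3/2]$ and to $0$ on $[2,\infty)$, and let $\chi(s)=\chi_0((\pi/2-s)/a)$. According to the condition of $A_j$ at $0$ we define
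\[
\begin{array}{lll}
\beta_j(\psi)=k^{-1/4}\psi(0),&\gamma_j(s)=k^{1/4}\chi_0\bigl(s\sqrt{k/a}\bigr)&\text{(Neumann)},\\[3pt]
\beta_j(\psi)=k^{-3/4}\psi'(0),&\gamma_j(s)=k^{3/4}s\,\chi_0\bigl(s\sqrt{k/a}\bigr)&\text{(Dirichlet)}.
\end{array}
\]
Then $\gamma_j\in D(A_j)$ is supported in $[0,2a]$ and $\beta_j(\gamma_j)=1$. For a wave $u$ and $\psi\in D(A_j)$ we put
\[
\Phi_1\psi=\chi\psi\otimes\gamma_2,\qquad\Phi_2\psi=\gamma_1\otimes\chi\psi,\qquad f_j^u(\psi)=(u,\cA\Phi_j\psi).
\]
The functionals $f_1^u$, $f_2^u$ are weak versions of the boundary data of $u$ in the outer and the inner window. They depend only on $\psi\upharpoonright J$ and are continuous in the norm of $H^2(J)$. For $\psi_j\in D(A_j)$ we have
\begin{equation}\label{green}
\bigl(u,\cA(\psi_1\otimes\psi_2)\bigr)=f_1^u(\psi_1)\beta_2(\psi_2)+\beta_1(\psi_1)f_2^u(\psi_2).
\end{equation}
Indeed, the function $h=\psi_1\otimes\psi_2-\beta_2(\psi_2)\Phi_1\psi_1-\beta_1(\psi_1)\Phi_2\psi_2$ belongs to $H^2(I\times I)$ and satisfies the boundary conditions of $\cA$. It vanishes in both windows together with its normal derivative. Integration by parts therefore produces no boundary terms, and $(u,\cA h)=0$ by the definition of a wave.

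Finally, we set
\[
|\psi|_*=\sum_{q=0}^2\|A_j^q\psi\|_{L^2(J)},\qquad
\cT=\bigl\{\Phi_j\psi\,\big|\,j=1,2,\ \psi\in D(A_j^2),\ |\psi|_*\le1\bigr\},
\]
and we define the seminorm
\begin{equation}\label{semi}
[u]=\sup_{\varphi\in\cT}|(u,\cA\varphi)|,\qquad\text{so that}\qquad|f_j^u(\psi)|\le[u]\,|\psi|_* .
\end{equation}
It is finite by Lemma~\ref{window} below. All these objects depend on $\lambda$.

\subsection{The flux through a chamber}

Let $\zeta(s)$ be a smooth real function equal to $0$ for $s\le\pi/8$ and to $1$ for $s\ge\pi/4$. The flux through the middle zone is described by the form
\[
\cW(u,v)=\frac1k\int_{I\times I}\zeta'(s)\,(v\,\partial_su-u\,\partial_sv)\,ds\,dt .
\]
We use the same symbol for the analogous form on functions of $s$ alone.

\begin{lemma}\label{flux}
For every $K>0$ there is a set of measure at most $Ck^2/K$ such that, for $\lambda\in[k^2,2k^2]$ outside this set, $\lambda\notin\sigma(H_E)$ and all waves satisfy
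\[
|\cW(u,v)|\le K\,[u]\,[v].
\]
\end{lemma}

\begin{proof}
We may assume that $K$ exceeds a large constant, since otherwise the statement is empty. Let $\lambda\notin\sigma(H_E)$. Let $X_n$, $Y_l$ be real orthonormal eigenfunctions of $A_1$, $A_2$ with eigenvalues $\mu_n$, $\nu_l$, and put $x_n=\beta_1(X_n)$, $y_l=\beta_2(Y_l)$. We shall use the boundary heat kernels
\[
g_1(\tau)=\sum_ne^{-\tau\mu_n}x_nX_n,\qquad g_2(\tau)=\sum_le^{-\tau\nu_l}y_lY_l,\qquad0<\tau\le\tau_0=\tfrac1{40}.
\]
The norm of $e^{-\tau A_j}$ is exponentially large in $k$. Nevertheless $g_j(\tau)$ is bounded uniformly in $k$, because $V_j$ vanishes quadratically at the focus; see Lemma~\ref{heat}. This is where the geometry of the ellipse enters.

First we derive a formula for $\cW$. The function
\begin{equation}\label{G}
G_l=\int_0^{\tau_0}e^{-\tau\nu_l}g_1(\tau)\,d\tau+e^{-\tau_0\nu_l}(A_1+\nu_l)^{-1}g_1(\tau_0)
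\end{equation}
has the Fourier coefficients $x_n/(\mu_n+\nu_l)$. Hence $(G_l,(A_1+\nu_l)\psi)=\beta_1(\psi)$ for $\psi\in D(A_1)$. In particular, $G_l$ solves the differential equation $(A_1+\nu_l)G_l=0$ and satisfies the boundary condition at $\pi/2$.

Let $u_l=\int u(\cdot,t)Y_l(t)\,dt$ and $\tilde u_l=u_l-f_2^u(Y_l)G_l$. By (\ref{green}),
\[
\bigl(\tilde u_l,(A_1+\nu_l)\psi\bigr)=y_lf_1^u(\psi),\qquad\psi\in D(A_1).
\]
So $\tilde u_l$ solves the same differential equation on $(0,\pi/2-2a)$ and satisfies the boundary condition at $0$. The same holds for $\tilde v_l$, and therefore $\cW(\tilde u_l,\tilde v_l)=0$. The choice $\psi=\zeta G_l$ gives $\cW(\tilde u_l,G_l)=y_lf_1^u(\zeta G_l)$. Since $\cW(u,v)=\sum_l\cW(u_l,v_l)$, we obtain
\[
\cW(u,v)=T(u,v)-T(v,u),\qquad T(u,v)=\sum_ly_l\,f_1^u(\zeta G_l)\,f_2^v(Y_l).
\]
Inserting (\ref{G}) we get
\begin{equation}\label{T}
T(u,v)=\int_0^{\tau_0}f_1^u\bigl(g_1(\tau)\bigr)f_2^v\bigl(g_2(\tau)\bigr)\,d\tau
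+\sum_{n,l}\frac{e^{-\tau_0(\mu_n+\nu_l)}}{\mu_n+\nu_l}\,x_ny_l\,f_1^u(X_n)f_2^v(Y_l).
\end{equation}
All sums and integrals converge absolutely. Indeed, $x_n$, $y_l$, $f_1^u(X_n)$ and $f_2^v(Y_l)$ grow at most polynomially, and $|g_j(\tau)|_*\le Ce^{-c/\tau}$ by Lemma~\ref{heat}. The last bound also shows that the integral in (\ref{T}) is at most $C[u][v]$ in modulus.

Next we recognize the sum in (\ref{T}) as a matrix element of the resolvent of $H_E$. Put $r_j=(A_j-8\ii)^{-1}$, $p_j=(A_j-8\ii)^3g_j(\tau_0)$ and
\[
F_1(h)=f_1^u\Bigl(r_1^3\int_Ih(\cdot,t)p_2(t)\,dt\Bigr),\qquad
F_2(h)=f_2^v\Bigl(r_2^3\int_Ih(s,\cdot)p_1(s)\,ds\Bigr).
\]
In the product $F_1(X_n\otimes Y_l)F_2(X_n\otimes Y_l)$ the powers of $\mu_n-8\ii$ and $\nu_l-8\ii$ cancel. Thus the sum equals
\begin{equation}\label{matrix}
k\,F_2\bigl((H_E-\lambda)^{-1}F_1\bigr).
\end{equation}

We equip the form domain of $H_E$ with the norm
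$\|h\|_k^2=\int(|h|^2+k^{-2}|\nabla h|^2)\,dx\,dy$.
The bound $V_j(s)\ge cs^2$ and the uncertainty inequality $\|\phi\|^2\le C(k\|s\phi\|^2+k^{-1}\|\phi'\|^2)$ on $H^1(I)$ give
\begin{equation}\label{unc}
\int_{I\times I}(s^2+t^2+k^{-1})|h|^2\,ds\,dt\le C\|h\|_k^2 .
\end{equation}
Write $U=\int h(\cdot,t)p_2(t)\,dt$ and $S_\lambda h=(r_1U,r_1^2U,r_1^3U)\upharpoonright J$. Since $A_1r_1=1+8\ii r_1$, it follows from (\ref{semi}) that $|F_1(h)|\le C[u]\,\|S_\lambda h\|$.

Let $L^2_w$ be the space $L^2(I,(s^2+k^{-1})ds)$. By (\ref{unc}) and Lemma~\ref{heat}, the maps $h\mapsto U$ and $h\mapsto k\partial_\lambda U$ into $L^2_w$ have norm at most $C$. By Lemma~\ref{res}, $r_1$ is uniformly bounded in $L^2_w$ and uniformly Hilbert--Schmidt from $L^2_w$ to $L^2(J)$. Moreover $k\partial_\lambda r_1=r_1V_1r_1$. Consequently
\[
\|S_\lambda\|_{\HS}+k\|\partial_\lambda S_\lambda\|_{\HS}\le C .
\]
If $L\subset[k^2,2k^2]$ is an interval of length $k$, then for all $\lambda\in L$
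\[
\|S_\lambda h\|^2\le\frac2k\int_L\bigl(\|S_{\lambda'}h\|^2+k^2\|\partial_{\lambda'}S_{\lambda'}h\|^2\bigr)\,d\lambda' .
\]
The right-hand side is a quadratic form of trace at most $C$. The functional $F_2$ is treated in the same way. Hence there is an operator $B$, depending on $L$ but not on $\lambda,u,v$, with
\[
\|B\|_{\HS}\le C,\qquad|F_1(h)|\le[u]\,\|Bh\|,\qquad|F_2(h)|\le[v]\,\|Bh\| .
\]
By Lemma~\ref{weak}, the modulus of (\ref{matrix}) is at most $\frac14K[u][v]$ for all $u,v$ and all $\lambda\in L$ outside a set of measure $Ck/K$. It remains to cover $[k^2,2k^2]$ by at most $2k$ such intervals.
\end{proof}

\subsection{The windows}

We now use the smallness of $a$.

\begin{lemma}\label{window}
For $\varphi,\varphi'\in\cT$ we have $|(\varphi,\cA\varphi')|\le Ca^{1/2}$. Further, for every interval $L\subset[k^2,2k^2]$ of length $k/a$ there is an operator $B$ on $L^2(dx\,dy)$ of the quarter-ellipse such that $\|B\|_{\HS}^2\le Ca^{-1/2}$ and
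\[
|(h,\cA\varphi)|\le\|Bh\|\qquad\text{for all }h,\text{ all }\lambda\in L\text{ and all }\varphi\in\cT .
\]
\end{lemma}

\begin{proof}
We treat $\varphi=\chi\psi\otimes\gamma_2$ and write $A=A_1$; the other case is symmetric. Lemma~\ref{point} with $\eps=1$, applied to $\psi$ and $A\psi$, shows that
\[
\psi,\quad k^{-1}\psi',\quad A\psi,\quad k^{-1}(A\psi)',\quad k^{-2}\psi''
\]
are bounded by $C$ on $J$. With $\mathcal{C}\psi=-k^{-1}(2\chi'\psi'+\chi''\psi)$ we have
\begin{align*}
A(\chi\psi)&=\chi A\psi+\mathcal{C}\psi,\\
A^2(\chi\psi)&=\chi A^2\psi+2\mathcal{C}A\psi+k^{-2}\bigl(4\chi''\psi''+4\chi'''\psi'+\chi''''\psi-2\lambda V_1'\chi'\psi\bigr).
\end{align*}
These functions are supported in $J_a=[\pi/2-2a,\pi/2]$. Since $|\chi^{(q)}|\le Ca^{-q}$, $ka\ge1$ and $\|\chi A^2\psi\|\le C$, it follows that
\begin{equation}\label{cut}
\|(aA)^q(\chi\psi)\|\le Ca^{1/2},\qquad q=0,1,2 .
\end{equation}
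Note that $\chi\psi\in D(A^2)$, because $\chi=1$ near $\pi/2$.

We write $\cA\varphi=\sum_{q=1}^3\phi_q\otimes\omega_q$, where
\[
\phi_1=aA(\chi\psi),\quad\phi_2=\chi\psi,\quad\phi_3=\lambda k^{-2}\chi\psi,\qquad
\omega_1=\gamma_2/a,\quad\omega_2=-\gamma_2''/k,\quad\omega_3=-kV_2\gamma_2 .
\]
The functions $\omega_q$ do not depend on $\lambda$ or $\psi$. By scaling, $\|\gamma_2\|\le Ca^{1/4}$ and $\|\omega_q\|\le Ca^{-3/4}$. Hence $\|\varphi\|\le Ca^{3/4}$ and $\|\cA\varphi\|\le Ca^{-1/4}$ in $L^2(I\times I)$, which proves the first claim.

Let $A_0$ be the operator $A$ at the left end of $L$. For $\lambda\in L$ we have $\|a(A-A_0)\|\le C$, so (\ref{cut}) gives $\|(aA_0-\ii)\phi_q\|\le Ca^{1/2}$. Therefore
\[
|(h,\cA\varphi)|\le Ca^{1/2}\sum_{q=1}^3\Bigl\|(aA_0-\ii)^{-1}1_{J_a}\int_Ih(\cdot,t)\omega_q(t)\,dt\Bigr\| .
\]
Lemma~\ref{point} with $\eps=a$ shows that $1_{J_a}(aA_0+\ii)^{-1}$, and hence its adjoint, has Hilbert--Schmidt norm at most $C$. On $J_a\times I$ the measures $dx\,dy$ and $ds\,dt$ are comparable. The right-hand side is thus bounded by $\|Bh\|$ with $\|B\|_{\HS}\le Ca^{1/2}a^{-3/4}$.
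\end{proof}

\subsection{Absence of Bloch solutions}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $N$ chambers representing all chambers modulo $\Gamma$. For each of them, each parity and each $\varphi\in\cT$ we have a functional $F_\varphi(h)=(h^\pm,\cA\varphi)$. We regard it also as a functional on $L^2(\Omega/\Gamma)$.

By Lemma~\ref{window}, for $\lambda$ in an interval of length $k/a$ all these functionals are dominated by one operator with $\|B\|_{\HS}^2\le CNa^{-1/2}$. Lemma~\ref{weak} then gives $\lambda\notin\sigma(H_{\rm per})$ and
\begin{equation}\label{small}
k\,\bigl|F_{\varphi'}\bigl((H_{\rm per}-\lambda)^{-1}F_\varphi\bigr)\bigr|\le a^{1/4}\qquad\text{for all }\varphi,\varphi',
\end{equation}
outside a subset of measure $CNa^{-3/4}k$. At most $2ak$ such intervals cover $[k^2,2k^2]$.

We also remove the exceptional sets of Lemma~\ref{flux} for all sixteen combinations of boundary conditions and parity. Here we take $K=(16C_1Na^{1/4})^{-1}$, with the absolute constant $C_1$ from (\ref{v}) below. Altogether we have removed a set of measure at most $CNa^{1/4}k^2$. We claim that no remaining $\lambda$ belongs to $\sigma(H)$.

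Suppose that $u\neq0$ is a Bloch solution. Let $M$ be the maximum of $[u^\pm]$ over both parities and all chambers. It is attained in one of the $N$ representatives, because translations multiply $u$ by numbers of modulus one. If $M=0$, then (\ref{green}) and the invertibility of $\cA$ show that $u$ vanishes in the chambers. This is impossible, as $u$ is real analytic and $\Omega$ is connected. So $M>0$, and we can choose $\varphi$ with $|F_\varphi(u)|\ge M/2$.

Let $v=k(H_{\rm per}-\lambda)^{-1}F_\varphi$, considered as a periodic function on $\Omega$. Let $\hat\varphi$ be the function on the chosen chamber whose part of the chosen parity is $\varphi$ and whose other part is zero. We repeat it in the translates of this chamber and put $\hat\varphi=0$ in all other chambers. Since $\varphi$ satisfies the boundary conditions of $\cA$, integration by parts shows that $\tilde v=v-\hat\varphi$ is a wave in every chamber. By (\ref{small}) and the first claim of Lemma~\ref{window},
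\begin{equation}\label{v}
[\tilde v^\pm]\le a^{1/4}+Ca^{1/2}\le C_1a^{1/4}
\end{equation}
in every chamber. In the middle zones we have $\tilde v=v$.

In the chosen chamber, $\hat\varphi$ is supported either in $\{s<\pi/8\}$ or in $\{s>\pi/4\}$, hence in a single room $\mathcal{R}$. As $\mathcal{R}$ is bounded, its translates are distinct rooms. It follows that $\mathcal{R}$ contains no other translate of this support, and that it is adjacent to at most $2N$ middle zones. Let $\eta$ be equal to $1$ in $\mathcal{R}$ and to $0$ in the other rooms. We extend it smoothly to each middle zone by $0$, $1$, $\zeta$ or $1-\zeta$. We test the equation for $v$ with $\eta u$ and the equation for $u$ with $\eta v$. The difference is
\[
kF_\varphi(u)=\int_\Omega\nabla\eta\cdot(u\nabla v-v\nabla u)\,dx\,dy .
\]
By conformal invariance, the right-hand side is a sum of at most $4N$ terms, each equal up to sign to $k\cW(u^+,\tilde v^+)$ or $k\cW(u^-,\tilde v^-)$ in some chamber. Lemma~\ref{flux} and (\ref{v}) now give
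\[
M/2\le4NK\,M\,C_1a^{1/4}=M/4,
\]
a contradiction.
\end{proof}

\begin{rem}
If the inner and outer walls are Dirichlet, then $\|\gamma_j\|\le Ca^{3/4}$, and the same proof gives $a^{3/4}$ in place of $a^{1/4}$.
\end{rem}

\begin{rem}
For small $a$ the union of the Dirichlet and the Neumann spectrum still has small density. Thus model B, viewed as an array of perfect conductors, has infinitely many gaps common to both polarizations of electromagnetic waves travelling in the plane.
\end{rem}

\subsection{Number of gaps}

Let $\mathcal{G}(\Lambda)$ be the number of gaps contained in $[0,\Lambda]$. Every band contains an eigenvalue of $H_{\rm per}$, so Weyl's law gives $\mathcal{G}(\Lambda)=O(\Lambda)$. This order can be attained. To show it we attach to a straight part of model A or B, once per period, a circular sector of radius $1$ and angle $\pi/\omega$. The connection is made by a side corridor entering at distance less than $1/4$ from the vertex, and the rest of the boundary of the sector is Dirichlet. Theorem~\ref{main} still applies.

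\begin{thm}\label{count}
Let $a$ be sufficiently small.
\begin{itemize}
\item[\rm(i)] In models A and B, $\liminf_{\Lambda\to\infty}\Lambda^{-3/4}\mathcal{G}(\Lambda)>0$.
\item[\rm(ii)] There is $\omega\in[1,1.1]$, independent of $a$, such that the models with attached sectors satisfy $\limsup_{\Lambda\to\infty}\Lambda^{-1}\mathcal{G}(\Lambda)>0$.
\end{itemize}
\end{thm}

\begin{proof}
(i) Take a straight piece of a corridor in which the boundary conditions do not change. Its transverse modes $e_n(y)$ have eigenvalues $\kappa_n^2$ with $\kappa_{n+1}-\kappa_n=\pi$. Every large $\lambda$ can be written as $\kappa_n^2+\xi^2$ with real $\xi=O(\lambda^{1/4})$. The trial function $\phi(x)e^{\ii\xi x}e_n(y)$, with a fixed cut-off $\phi$, shows that $\dist(\lambda,\sigma(H))=O(\lambda^{1/4})$. So the gaps meeting $[\Lambda/2,\Lambda]$ have length $O(\Lambda^{1/4})$. By Theorem~\ref{main} they cover at least half of this interval.

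(ii) Let $k$ be large, $\kappa\in[k,1.1k]$, $\omega\in[1,1.1]$, and let $m\in[0.6k,0.7k]$ be an integer. Put
\[
\vartheta_m=\arccos(m\omega/\kappa),\qquad\Theta_m(\kappa,\omega)=\kappa(\sin\vartheta_m-\vartheta_m\cos\vartheta_m).
\]
Here $0.54\le\cos\vartheta_m\le0.77$. We use Debye's asymptotics of Bessel functions \cite[Chapter VIII]{W}. Uniformly in this range and in a neighbourhood of it,
\[
J_{m\omega}(\kappa)=\Bigl(\frac2{\pi\kappa\sin\vartheta_m}\Bigr)^{1/2}\bigl(\cos(\Theta_m-\pi/4)+O(1/k)\bigr),
\]
while $J_{m\omega}(\kappa r)$ and its derivative are $O(e^{-ck})$ for $1/4\le r\le1/3$.

Call $m$ \emph{resonant} if $\dist(\Theta_m-3\pi/4,\pi\mathbb{Z})<1/k$. In that case $J_{m\omega}$ has a zero $j=\kappa+O(1/k)$. We cut off the eigenfunction $J_{m\omega}(jr)\sin(m\omega\phi)$ of the sector in the region $1/4\le r\le1/3$. Its norm is at least $ck^{-1/2}$ and the error is exponentially small. Hence $\dist(\kappa^2,\sigma(H))\le C$.

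Let $Z(\kappa,\omega)$ be the number of resonant $m$. Since $\partial_\kappa\Theta_m=\sin\vartheta_m$, each $m$ is resonant on a set of $\kappa$ whose measure lies between $c$ and $C$. Thus $ck\le\int Z\,d\kappa\le Ck$ for every $\omega$. For $m\neq n$ we use $(\Theta_m,\omega)$ as coordinates. From $\partial_\omega\Theta_m=-m\vartheta_m$ we find that, at fixed $\Theta_m$,
\[
\frac{d\Theta_n}{d\omega}=\frac\kappa\omega\sin\vartheta_n\,(\vartheta_m\cot\vartheta_m-\vartheta_n\cot\vartheta_n).
\]
This has constant sign and modulus comparable with $|m-n|\ge1$. So at fixed $\Theta_m$ the index $n$ is resonant on a set of $\omega$ of measure at most $C/k$. The resonant values of $\Theta_m$ have measure at most $C$. Summing over $m,n$ we get $\iint Z^2\,d\kappa\,d\omega\le Ck$.

By Fatou's lemma there is $\omega$ such that $\int Z^2\,d\kappa\le Ck$ for infinitely many integers $k$. For these $k$ the Schwarz inequality gives $|\{\kappa\,|\,Z>0\}|\ge ck$. Hence the $C$-neighbourhood of $\sigma(H)$ covers a subset of $[k^2,2k^2]$ of measure at least $ck^2$. On the other hand, this measure is at most $Ca^{1/4}k^2+C(\mathcal{G}(2k^2)+2)$ by Theorem~\ref{main}. The constants do not depend on $a$, and the claim follows.
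\end{proof}

\section{Bound states}

A Neumann window in a straight strip produces only finitely many isolated eigenvalues \cite{ESTV,DK}. In our waveguides the situation is different. Suppose that $\mathcal{D}$ contains a straight segment, parametrized by $x\in[-b,b]$. For $0<\delta\le b$ let $H_\delta$ be obtained from $H$ by imposing the Neumann condition on the single interval $|x|<\delta$, and let $Q_\delta$ be its form domain.

\begin{thm}\label{bound}
Let $\dens(H)<1/2$, as is the case in models A and B with small $a$. Then for all $\delta$ in a dense $G_\delta$ subset of $(0,b)$, the operator $H_\delta$ has isolated eigenvalues in infinitely many gaps of its essential spectrum.
\end{thm}

\begin{proof}
Put $R_\delta=(H_\delta+1)^{-1}$. We use two standard facts, which follow from Rellich's theorem and from a local change of variables moving the ends of the window. The difference $R_\delta-(H+1)^{-1}$ is compact, and $R_\delta$ is norm continuous in $\delta$. Hence $\sigma_{\rm ess}(H_\delta)=\sigma(H)$. Moreover, for each $M>0$ the set of $\delta$ for which $H_\delta$ has an eigenvalue in $(M,\infty)\setminus\sigma(H)$ is open. By Baire's theorem it suffices to show that this set is dense. Suppose that it misses an interval $[\delta_0,\delta_1]$ with $\delta_0<\delta_1$.

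We give $Q_b$ the norm of $H^1(\Omega)$. Let $\iota:Q_b\to L^2(\Omega)$ be the embedding and $\Pi_\delta$ the orthogonal projection onto $Q_\delta\ominus Q_{\delta_0}$. Then $R_\delta-R_{\delta_0}=\iota\Pi_\delta\iota^*$, and $\iota\Pi_\delta$ is compact and norm continuous. For $\lambda\in(M,\infty)\setminus\sigma(H)$ and $z=(\lambda+1)^{-1}$ consider the compact self-adjoint operators
\[
\Pi_\delta\iota^*(z-R_{\delta_0})^{-1}\iota\Pi_\delta,\qquad\delta_0\le\delta\le\delta_1 .
\]
None of them has the eigenvalue $1$, because $z\notin\sigma(R_\delta)$. The first one is zero, so all of them are smaller than $1$.

Fix $0\neq\phi\in Q_{\delta_1}\ominus Q_{\delta_0}$. We have shown that the function
\[
m(\lambda)=\|\phi\|_{H^1}^2-\bigl\langle\phi,\bigl((\lambda+1)^{-1}-R_{\delta_0}\bigr)^{-1}\phi\bigr\rangle_{L^2}
\]
is positive on $(M,\infty)\setminus\sigma(H)$. Completing the square, we see that for $T>0$
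\[
m(-T)=\min_{u\in\phi+Q_{\delta_0}}\bigl(\|\nabla u\|^2+T\|u\|^2\bigr)>0 .
\]
All these $u$ have the same nonzero trace on $\delta_0<|x|<\delta_1$. The trace inequality therefore gives $m(-T)\ge c_\phi\sqrt T$ for $T\ge1$, with $c_\phi>0$.

The function $1/m$ maps the upper half-plane into itself. By the exponential representation of such functions \cite{AD},
\[
\log\frac{m(-T)}{m(-1)}=\int_{\mathbb{R}}\Bigl(\frac1{t+1}-\frac1{t+T}\Bigr)\xi(t)\,dt,\qquad
\xi(t)=\frac1\pi\arg\frac1{m(t+\ii0)}\in[0,1].
\]
Here $\xi=0$ outside $[0,M]\cup\sigma(H)$. For $T>1$ the kernel is positive and decreasing on $[0,\infty)$, with integral $\log T$. Hence the right-hand side is at most $(\dens(H)+o(1))\log T$ as $T\to\infty$. This contradicts the lower bound on $m(-T)$.
\end{proof}

\section{Perturbations of an arbitrary waveguide}

Finally we show that no finite number of bands can tell whether a waveguide has the Bethe--Sommerfeld property. The next theorem applies in particular to a straight strip with any periodic combination of Dirichlet and Neumann conditions, and to the free plane. We insert thin walls with many passages in parallel. At bounded energies they are transparent, as in the classical Neumann sieve \cite{MK}.

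\begin{thm}\label{dense}
Let $\Omega$ be a periodic domain with smooth or empty boundary, and let $\mathcal{D}$ be as in Section II. For small $\varrho>0$ there are periodic domains $\Omega_\varrho\subset\Omega$ with the same lattice such that $\Omega\setminus\Omega_\varrho$ has area $O(\varrho)$ per period and the following holds. Let $H^\varrho$ be the Hamiltonian in $\Omega_\varrho$ with the Neumann condition on the new part of the boundary. Then, as $\varrho\to0$,
\begin{itemize}
\item[\rm(i)] each band function $\lambda_n^\varrho$ of $H^\varrho$ converges uniformly to $\lambda_n$;
\item[\rm(ii)] $\dens(H^\varrho)=O(\varrho)$.
\end{itemize}
\end{thm}

\begin{proof}
Here the constants may depend on $\Omega$. First we specify how $P_a$ depends on $a$. We let the corridors narrow down to the windows like wedges of fixed opening, and we round the edges of the windows at the scale $a$, outside $E$. Then $P_a$ is the union of six domains: the chamber, two truncated corridors and three neighbourhoods of the windows. After rescaling to unit diameter they are Lipschitz uniformly in $a$, and they are linked by overlaps of area at least $ca^2$. On each of them the Sobolev--Poincar\'e inequality $\|u-\bar u\|_{L^{64}}\le C\|\nabla u\|_{L^2}$ holds, where $\bar u$ is the mean value. Comparing the mean values on the overlaps we get
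\begin{equation}\label{poin}
\inf_{z\in\mathbb{C}}\|u-z\|_{L^2(P_a)}^2\le Ca^{-1/16}\|\nabla u\|_{L^2(P_a)}^2 .
\end{equation}

By Sard's theorem there is a $\Gamma$-invariant grid, formed by two families of equidistant parallel lines, which is transversal to $\partial\Omega$ and has no node on $\partial\Omega$. Let $O_\varrho$ be the set of points of $\Omega$ at distance more than $5\varrho$ from the grid. For small $\varrho$ the components of $O_\varrho$ are images of those of $O_0$ under maps tending to the identity in the Lipschitz norm. We tile the removed strips periodically by squares of side $10\varrho$, except within a distance $C\varrho$ of the nodes and of $\partial\Omega$. In each square we place a copy of $\varrho P_a$ leading across the strip, with
\[
a=\varrho^8 .
\]
The domain $\Omega_\varrho$ consists of $O_\varrho$ and these passages, with their mouths. It is divided by $N=O(1/\varrho)$ chambers, so Theorem~\ref{main} gives (ii).

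Let $P$ be one of the passages, and let $e^\pm$ be the two sides of its square which face $O_\varrho$. Let $\tilde P$ be the union of $P$ and the two squares in $O_\varrho$ built on $e^\pm$. Inequality (\ref{poin}) remains true when these squares are added. After scaling it gives a constant $z$ with
\[
\|u-z\|_{L^2(\tilde P)}^2\le C\varrho^{3/2}\|\nabla u\|_{L^2(\tilde P)}^2,\qquad
\|u-z\|_{L^2(e^\pm)}^2\le C\varrho^{1/2}\|\nabla u\|_{L^2(\tilde P)}^2,
\]
where the second bound uses the trace inequality in the two squares. Identifying $e^-$ with $e^+$ by translation, we obtain
\begin{align}
\bigl\|u\upharpoonright e^+-u\upharpoonright e^-\bigr\|_{L^2}^2&\le C\varrho^{1/2}\|\nabla u\|_{L^2(\tilde P)}^2,\label{jump}\\
\|u\|_{L^2(P)}^2&\le C\varrho^{3/2}\|\nabla u\|_{L^2(\tilde P)}^2+C\varrho\|u\|_{L^2(e^+)}^2 .\label{mass}
\end{align}
We sum these inequalities over the passages in one period.

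Let $\varrho\to0$ along a sequence and $\theta_\varrho\to\theta$. Let $u_\varrho$ belong to the form domain of the fibre $\theta_\varrho$ of $H^\varrho$ and have bounded $H^1$ norm per period. A subsequence, transported to the components of $O_0$, converges weakly in $H^1$. It converges strongly in $L^2$, and so do its traces. By (\ref{jump}) the limit has no jump across the grid, so it belongs to the form domain of the fibre $\theta$ of $H$. By (\ref{mass}) no $L^2$ norm is lost in the passages. We apply this to the first $n$ eigenfunctions. Their limits are orthonormal, and the minimax principle gives $\liminf\lambda_n^\varrho(\theta_\varrho)\ge\lambda_n(\theta)$.

Conversely, take the first $n$ eigenfunctions of the fibre $\theta$ of $H$, multiply them by the plane wave with wave vector $\theta_\varrho-\theta$, and restrict them to $\Omega_\varrho$. These trial functions give $\limsup\lambda_n^\varrho(\theta_\varrho)\le\lambda_n(\theta)$. Since the Brillouin zone is compact, (i) follows.
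\end{proof}

\begin{rem}
The method is two-dimensional and needs the elliptic walls. It does not decide whether an unobstructed straight strip with periodically alternating boundary conditions has finitely many gaps. Neither do we know whether $\dens(H)=0$ is possible for a smooth periodic domain.
\end{rem}

\appendix
\renewcommand{\theequation}{\Alph{section}\arabic{equation}}
\renewcommand{\thesection}{Appendix \Alph{section}:}

\section{The one-dimensional estimates}

We omit the index $j$ in $A_j$, $V_j$, $\beta_j$, $g_j$, $r_j$, $p_j$. We use only that $V$ is a fixed smooth function with $V(s)\ge cs^2$ and
\begin{equation}\label{V}
\lambda V(s)\le9k^2s^2\qquad\text{on }I .
\end{equation}
We write $\|\cdot\|_J$ for the norm of $L^2(J)$.

\begin{lemma}\label{point}
For $\psi\in H^2(J)$ and $1/k\le\eps\le1$,
\[
\sup_J\bigl(|\psi|^2+k^{-2}|\psi'|^2\bigr)\le C\eps^{-1}\bigl(\|\psi\|_J^2+\|\eps A\psi\|_J^2\bigr).
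\]
Consequently, if $S$ is an operator on a Hilbert space with $\|Sh\|_J+\|\eps ASh\|_J\le C\|h\|$, then $\|1_{J'}S\|_{\HS}^2\le C|J'|/\eps$ for every interval $J'\subset\overline J$.
\end{lemma}

\begin{proof}
From $\psi''=-kA\psi-\lambda V\psi$ we get
\[
\|\psi'\|_J\le C\bigl(k\|\psi\|_J+k^{-1}\|\psi''\|_J\bigr)\le C\bigl(k\|\psi\|_J+\|A\psi\|_J\bigr).
\]
The function $e=|\psi'|^2+\lambda V|\psi|^2$ satisfies $e'=\lambda V'|\psi|^2-2k\,\mathrm{Re}(\overline{\psi'}A\psi)$. Hence
\[
\sup_Je\le C\int_J(e+|e'|)\le Ck^2\bigl(\|\psi\|_J^2+\|\psi\|_J\|A\psi\|_J+k^{-1}\|A\psi\|_J^2\bigr).
\]
Since $V\ge c$ on $J$, the first claim follows. The second one holds because $\|1_{J'}S\|_{\HS}^2$ is the integral over $s\in J'$ of the squared norm of the functional $h\mapsto(Sh)(s)$.
\end{proof}

\begin{lemma}\label{res}
The operator $r=(A-8\ii)^{-1}$ has norm at most $1$ in $L^2_w$. As an operator from $L^2_w$ to $L^2(J)$ it has Hilbert--Schmidt norm at most $C$.
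\end{lemma}

\begin{proof}
Let $(A-8\ii)\phi=U$, and let $x$, $y$ be the norms of $\phi$, $U$ in $L^2_w$. We multiply the equation by $\overline\phi/k$, integrate and take the real part. By (\ref{V}),
\[
k^{-2}\|\phi'\|^2\le9x^2+xy\le(3x+y/6)^2 .
\]
Next we multiply it by $(s^2+k^{-1})\overline\phi$, integrate and take the imaginary part:
\[
8x^2\le xy+2k^{-1}\|\phi'\|\,x\le6x^2+\tfrac43xy .
\]
Thus $x\le y$. It follows that $\|\phi\|_J+\|A\phi\|_J\le Cy$, and Lemma~\ref{point} with $\eps=1$ gives the second claim.
\end{proof}

\begin{lemma}\label{heat}
For $0<\tau\le\tau_0$ we have $\|g(\tau)\|\le C\tau^{-3/4}$ and $|g(\tau)|_*\le Ce^{-c/\tau}$. The function $p=(A-8\ii)^3g(\tau_0)$ satisfies $\|p\|+k\|\partial_\lambda p\|\le C$.
\end{lemma}

\begin{proof}
We use exponential weights as in \cite{D}. Put $\xi=\sqrt k\,s$ and $\Psi=\xi^2/(8\tau)$. For $\tau\le1/12$, (\ref{V}) gives
\[
\partial_\tau\Psi+k^{-1}(\partial_s\Psi)^2+k^{-1}\lambda V\le\xi^2\Bigl(9-\frac1{16\tau^2}\Bigr)\le0 .
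\]
If $(\partial_\tau+A)\phi=h$, then multiplication by $e^{2\Psi}\overline\phi$ and integration by parts yield $\partial_\tau\|e^\Psi\phi\|\le\|e^\Psi h\|$. For $\phi(0)=0$ we conclude that
\begin{equation}\label{davies}
\|e^\Psi\phi\|(\tau)\le\int_0^\tau\|e^\Psi h\|(\tau')\,d\tau',\qquad\tau<1/12 .
\end{equation}
To justify this at $\tau=0$, one replaces $\tau$ by $\tau+\eps$ in $\Psi$ and lets $\eps\to0$.

Let $g^0=k^{1/4}(\pi\tau)^{-1/2}e^{-\xi^2/4\tau}$ if the condition at $0$ is Neumann, and let $g^0$ be $\xi/(2\tau)$ times this function if it is Dirichlet. Then $\partial_\tau g^0=k^{-1}\partial_s^2g^0$. The function $g^1=\chi_0(\xi)g^0$ belongs to $D(A)$, and $(g^1,\psi)\to\beta(\psi)$ as $\tau\to0$ for every eigenfunction $\psi$ of $A$. Comparing Fourier coefficients, we see that $g=g^1+\phi$, where $\phi(0)=0$ and
\[
(\partial_\tau+A)\phi=h=k^{-1}\lambda Vg^1+2\chi_0'(\xi)\,\partial_\xi g^0+\chi_0''(\xi)\,g^0 .
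\]
Direct integration, using (\ref{V}), gives $\|e^\Psi g^1\|\le C\tau^{-3/4}$ and $\|e^\Psi h\|\le C$. The derivative $\dot g=k\partial_\lambda g=k\partial_\lambda\phi$ solves $(\partial_\tau+A)\dot g=Vg$ with zero initial value. Applying (\ref{davies}) twice we obtain
\begin{equation}\label{gauss}
\|e^\Psi g\|\le C\tau^{-3/4},\qquad\|e^\Psi\dot g\|\le C,\qquad0<\tau<1/12 .
\end{equation}

In particular, $\|g(\tau)\|_J\le Ce^{-c/\tau}$. For $\tau\le\tau_0$ the spectral theorem gives
\[
\|\partial_\tau^3g(\tau)\|=\|A^3g(\tau)\|\le C\tau^{-3}\bigl(\|g(\tau/2)\|+\|g(2\tau)\|\bigr)\le C\tau^{-4}.
\]
We apply the interpolation inequality for intermediate derivatives to the $L^2(J)$-valued function $g$ on $[\tau/2,\tau]$. It shows that $\|\partial_\tau^qg(\tau)\|_J\le Ce^{-c/\tau}$ for $q=1,2$, with a smaller $c$. Since $\partial_\tau^qg=(-A)^qg$, this is the bound on $|g(\tau)|_*$.

Finally,
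\[
p=F(A)\bigl(g(\tau_0/2)+g(2\tau_0)\bigr),\qquad F(\mu)=\frac{(\mu-8\ii)^3}{e^{\tau_0\mu/2}+e^{-\tau_0\mu}} .
\]
Here $F$ is a fixed Schwartz function. Writing $F(A)$ as a Fourier integral of $e^{\ii xA}$ and using $k\|\partial_\lambda e^{\ii xA}\|\le|x|\sup V$, we get $\|F(A)\|+k\|\partial_\lambda F(A)\|\le C$. Together with (\ref{gauss}) this proves the last claim.
\end{proof}

\section{The resolvent at a typical energy}

The following lemma is a version of the known weak $L^1$ estimate for resolvents, see e.g.\ \cite{AENSS}. We include a proof by eigenvalue counting. Let $H'$ be $H_E$ or $H_{\rm per}$, with the norm $\|h\|_k=\|(1+H'/k^2)^{1/2}h\|$ on its form domain.

\begin{lemma}\label{weak}
Let $B$ be a Hilbert--Schmidt operator from the form domain of $H'$ to a Hilbert space, and let $K>0$. For $\lambda\in[k^2,2k^2]$ outside a set of measure at most $C\|B\|_{\HS}^2/K$ we have $\lambda\notin\sigma(H')$ and
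\[
\bigl|F'\bigl((H'-\lambda)^{-1}F\bigr)\bigr|\le K
\]
for all linear functionals satisfying $|F(h)|,|F'(h)|\le\|Bh\|$.
\end{lemma}

\begin{proof}
Write $\|Bh\|^2+\|B\overline h\|^2=\|D(1+H'/k^2)^{1/2}h\|^2$, where $D\ge0$ is an operator in $L^2$. It commutes with complex conjugation, and $\tr D^2=2\|B\|_{\HS}^2$. The quantity to be estimated is at most
\[
\|D(1+H'/k^2)(H'-\lambda)^{-1}D\|\le3\|D(H'-\lambda)^{-1}D\|+k^{-2}\tr D^2 .
\]
We may assume that the last term is at most $K/2$, since otherwise the statement is empty.

If $\|D(H'-\lambda)^{-1}D\|>K/6$, this compact self-adjoint operator has an eigenvalue $-1/x$ with $|x|<x_0=6/K$. Then $\lambda$ is an eigenvalue of $H'+xD^2$. The ordered eigenvalues $E_n(x)$ of $H'+xD^2$ are nondecreasing in $x$. Hence $\lambda$ lies in the union of the intervals $[E_n(-x_0),E_n(x_0)]$, and so does $\sigma(H')$. By the variational principle for sums of eigenvalues,
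\[
\sum_n\bigl(E_n(x_0)-E_n(-x_0)\bigr)\le2x_0\tr D^2=24\|B\|_{\HS}^2/K .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{EK} P.~Exner, H.~Kova\v{r}\'{\i}k, \emph{Quantum Waveguides}, Springer, Cham, 2015.
\bibitem{ESTV} P.~Exner, P.~\v{S}eba, M.~Tater, D.~Van\v{e}k, Bound states and scattering in quantum waveguides coupled laterally through a boundary window, \emph{J. Math. Phys.} {\bf 37} (1996), 4867--4887.
\bibitem{DK} J.~Dittrich, J.~K\v{r}\'{\i}\v{z}, Bound states in straight quantum waveguides with combined boundary conditions, \emph{J. Math. Phys.} {\bf 43} (2002), 3892--3915.
\bibitem{Y} K.~Yoshitomi, Band gap of the spectrum in periodically curved quantum waveguides, \emph{J. Differential Equations} {\bf 142} (1998), 123--166.
\bibitem{BP} D.~Borisov, K.~Pankrashkin, Gap opening and split band edges in waveguides coupled by a periodic system of small windows, arXiv:1203.0201.
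\bibitem{CK} G.~Cardone, A.~Khrabustovskyi, Example of periodic Neumann waveguide with gap in spectrum, arXiv:1605.07812.
\bibitem{Kh} A.~Khrabustovskyi, Opening up and control of spectral gaps of the Laplacian in periodic domains, arXiv:1308.4091.
\bibitem{Sk} M.~M.~Skriganov, Proof of the Bethe--Sommerfeld conjecture in dimension two, \emph{Soviet Math. Dokl.} {\bf 20} (1979), 956--959.
\bibitem{DT} B.~E.~J.~Dahlberg, E.~Trubowitz, A remark on two dimensional periodic potentials, \emph{Comment. Math. Helv.} {\bf 57} (1982), 130--134.
\bibitem{P} L.~Parnovski, Bethe--Sommerfeld conjecture, \emph{Ann. Henri Poincar\'e} {\bf 9} (2008), 457--508.
\bibitem{PS} L.~Parnovski, A.~V.~Sobolev, Bethe--Sommerfeld conjecture for periodic operators with strong perturbations, \emph{Invent. Math.} {\bf 181} (2010), 467--540.
\bibitem{Post} O.~Post, Periodic manifolds with spectral gaps, \emph{J. Differential Equations} {\bf 187} (2003), 23--45.
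\bibitem{B1} D.~I.~Borisov, Bethe--Sommerfeld conjecture for periodic Schr\"odinger operators in strip, arXiv:1806.09292.
\bibitem{B2} D.~I.~Borisov, On absence of gaps in a lower part of spectrum of Laplacian with frequent alternation of boundary conditions in strip, \emph{Theor. Math. Phys.} {\bf 195} (2018).
\bibitem{NT} S.~A.~Nazarov, J.~Taskinen, Elastic and piezoelectric waveguides may have infinite number of gaps in their spectra, \emph{C. R. M\'ecanique} {\bf 344} (2016), 190--194.
\bibitem{AGQ} H.~Ammari, Y.~Gao, J.~Qiu, The Maxwell Bethe--Sommerfeld problem I. Thin-layer induction and results for planar TE modes, arXiv:2611.20188.
\bibitem{Pen} L.~Penrose, R.~Penrose, Puzzles for Christmas, \emph{New Scientist}, 25 December 1958.
\bibitem{R} J.~Rauch, Illumination of bounded domains, \emph{Amer. Math. Monthly} {\bf 85} (1978), 359--361.
\bibitem{FK} S.~A.~Fulling, P.~Kuchment, Coincidence of length spectra does not imply isospectrality, \emph{Inverse Problems} {\bf 21} (2005), 1391--1395.
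\bibitem{Ku} P.~Kuchment, An overview of periodic elliptic operators, \emph{Bull. Amer. Math. Soc.} {\bf 53} (2016), 343--414.
\bibitem{W} G.~N.~Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.
\bibitem{AD} N.~Aronszajn, W.~F.~Donoghue, On exponential representations of analytic functions in the upper half-plane with positive imaginary part, \emph{J. Analyse Math.} {\bf 5} (1956/57), 321--388.
\bibitem{MK} V.~A.~Marchenko, E.~Ya.~Khruslov, \emph{Homogenization of Partial Differential Equations}, Birkh\"auser, Boston, 2006.
\bibitem{D} E.~B.~Davies, \emph{Heat Kernels and Spectral Theory}, Cambridge University Press, 1989.
\bibitem{AENSS} M.~Aizenman, A.~Elgart, S.~Naboko, J.~H.~Schenker, G.~Stolz, Moment analysis for localization in random Schr\"odinger operators, \emph{Invent. Math.} {\bf 163} (2006), 343--413.
\end{thebibliography}

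\end{document}
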